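\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\detset}{\mathcal{D}_n}

\title{Every positive integer up to $2^{n-10}$ is the determinant of an $n\times n$ binary matrix: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d_n$ be the least positive integer that no $n\times n$ binary matrix has as its determinant. Shah proved that $d_n>2^n/(201n)$ for every $n$. This note gives a one-page proof of the stronger bound $d_n>2^{n-10}$, also for every $n$. It uses one block row operation, expansion in base $4$, and the fact that the differences of the set $\{0,1,4,6\}$ are distinct. With lines over a finite field in place of this set, the same construction recovers Shitov's theorem that $\log d_n\sim\frac12 n\log n$.
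\end{abstract}

\section{Introduction}
A matrix is called binary if each of its entries is $0$ or $1$. Write $\detset$ for the set of determinants of $n\times n$ binary matrices, and $d_n$ for the least positive integer outside $\detset$. The set $\detset$ need not be an interval. Metropolis \cite{metropolis} and Craigen \cite{craigen} showed that it has gaps for $n=7$, and \v{Z}ivkovi\'c \cite{zivkovic} computed $d_n$ for $n\le9$. For general $n$, a construction of Paseman \cite{paseman} gives $d_n=\Omega(\phi^n)$, where $\phi$ is the golden ratio. Shah \cite{shah} improved this to
\begin{equation}\label{shahbound}
d_n>\frac{2^n}{201\,n}\qquad\text{for all }n\ge1.
\end{equation}
His proof builds $n-1$ binary rows whose cofactors include the $k$-step Fibonacci numbers. It estimates these numbers through a closed formula and Rouch\'e's theorem, and then takes $k\approx\log_2 n$.

Much more is now known for large $n$. Shitov \cite{shitov} proved that $d_n>\exp(\frac12n\log n-7n\log\log n)$ for all sufficiently large $n$, which matches Hadamard's upper bound to first order in the exponent. He realizes the required values by integer matrices and converts these into binary ones by gadgets.\footnote{We have not seen Shitov's text, and rely on the accounts of it in \cite{jain,denominators}. Some overlap in technique is therefore possible.} The recent preprint \cite[Theorem 5.2]{denominators} implies the sharper bound $d_n\ge n^{n/2}(\frac12-o(1))^n$. Its proof uses matrices of quadratic characters, an analysis of their minors at every prime, and the Baker--Harman--Pintz theorem on primes in short intervals. Both results are asymptotic, so as stated they do not give (\ref{shahbound}) for every $n$.

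The purpose of this note is a simpler proof of (\ref{shahbound}). We show that $d_n>2^{n-10}$ for all $n$. The proof consists of Lemmas \ref{sets} and \ref{digits}, Theorem \ref{main} and Corollary \ref{four}, and it relies on no outside result. Afterwards we show that the same tools give Shitov's bound and Shah's intermediate bound in terms of Fibonacci numbers.

Our plan is to write the desired determinant in base $4$, using an integer matrix $H$ that has $4$'s on its diagonal and the digits in its last row. We then express the large entries of $H$ as sizes of intersections of sets, which makes the matrix binary at the price of one new row and column for each point used. The sets can overlap so heavily that about one point per digit is enough. Thus every two rows gain a factor of $4$.

\section{Lemmas}
We write $[k]=\{1,\dots,k\}$. The first lemma turns an integer matrix into a binary one.

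\begin{lemma}\label{sets}
Let $H$ be a $t\times t$ integer matrix and let $n>t$. Suppose that $A_1,\dots,A_t$ and $B_1,\dots,B_t$ are subsets of $[n-t]$ with
\[
|A_i\cap B_j|-H_{ij}\in\{0,1\}\qquad\text{for all }i,j.
\]
Then $|\det H|\in\detset$.
\end{lemma}
\begin{proof}
Let $P$ and $Q$ be the $t\times(n-t)$ matrices whose $i$th rows are the indicator vectors of $A_i$ and $B_i$. The hypothesis says that $PQ^T-H$ is binary. Hence the $n\times n$ matrix on the left below is binary, and subtracting $P$ times its first block row from its second gives
\[
\det\begin{bmatrix}I&Q^T\\P&PQ^T-H\end{bmatrix}
=\det\begin{bmatrix}I&Q^T\\0&-H\end{bmatrix}=\pm\det H.
\]
Exchange two rows if the result is negative.
\end{proof}

The second lemma supplies the integer matrix.

\begin{lemma}\label{digits}
Let $r\ge2$ and $m\ge0$ be integers, and fix $\epsilon_1,\dots,\epsilon_m\in\{-1,1\}$. For every positive integer $a\le r^{m+1}/2$ there are digits $a_1,\dots,a_{m+1}\in\{0,\dots,r-1\}$ such that
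\[
H=\begin{bmatrix}
r&\epsilon_1\\
&r&\epsilon_2\\
&&\ddots&\ddots\\
&&&r&\epsilon_m\\
a_1&a_2&\cdots&a_m&a_{m+1}
\end{bmatrix}
\]
satisfies $|\det H|=a$.
\end{lemma}
\begin{proof}
Deleting the last row and the $j$th column leaves two triangular diagonal blocks, one with $j-1$ diagonal entries equal to $r$ and the other with diagonal $\epsilon_j,\dots,\epsilon_m$. So $\det H=\sum_j\pm a_jr^{j-1}$, with signs that do not depend on the digits. Put $b_j=a_j$ where the sign is plus and $b_j=r-1-a_j$ where it is minus. Then $\det H$ differs from the base-$r$ number $\sum_jb_jr^{j-1}$ by a constant. As the digits vary, $\det H$ therefore runs over $r^{m+1}\ge2a$ consecutive integers, one of which is $0$. These cannot all lie strictly between $-a$ and $a$, so one of them is $a$ or $-a$.
\end{proof}

\section{Construction}
We now choose the sets so that Lemma \ref{sets} applies to the matrix of Lemma \ref{digits}.

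\begin{theorem}\label{main}
Let $r\ge2$ and $m\ge0$. Suppose that $S_1,\dots,S_m$ are $r$-element subsets of $[k]$, any two of which share at most one point. Then for every $n\ge m+k+r$,
\[
d_n>r^{m+1}/2.
\]
\end{theorem}
\begin{proof}
Put $S_{m+1}=\emptyset$. For $i\in[m]$, let $\epsilon_i=1$ if $S_i$ meets $S_{i+1}$, and $\epsilon_i=-1$ otherwise. Given a positive integer $a\le r^{m+1}/2$, take the matrix $H$ from Lemma \ref{digits}, and define subsets of $[n-m-1]$ by
\begin{align*}
A_i&=S_i\quad(i\in[m]),\qquad A_{m+1}=\{k+1,\dots,k+r-1\},\\
B_j&=S_j\cup\{k+1,\dots,k+a_j\}\quad(j\in[m+1]).
\end{align*}
In the last row, $|A_{m+1}\cap B_j|=a_j=H_{m+1,j}$. In a row $i\le m$ we have $A_i\cap B_j=S_i\cap S_j$, so
\[
|A_i\cap B_j|-H_{ij}=\begin{cases}
r-r&\text{if }j=i,\\
1-1\ \text{ or }\ 0-(-1)&\text{if }j=i+1,\\
|S_i\cap S_j|&\text{otherwise.}
\end{cases}
\]
Each of these is $0$ or $1$, and Lemma \ref{sets} gives $a\in\detset$.
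\end{proof}

\begin{corollary}\label{four}
For every $n\ge1$ we have $d_n>2^{n-10}$ and $d_n>2^n/(201n)$.
\end{corollary}
\begin{proof}
For $n\le9$ we have $2^{n-10}<1\le d_n$. For $n\ge10$, put $m=\lfloor n/2\rfloor-5$ and
\[
S_i=i+\{0,1,4,6\}\subseteq[m+6]\qquad(i\in[m]).
\]
For $i<j$, the points of $S_i\cap S_j$ correspond to the ways of writing $j-i$ as a difference of two elements of $\{0,1,4,6\}$. The six positive differences are $1,2,3,4,5,6$, so there is at most one such point. Theorem \ref{main}, with $r=4$ and $k=m+6$, gives
\[
d_n>4^{m+1}/2=2^{2m+1}\ge2^{n-10}.
\]
Finally, $2^n/(201n)$ is less than $2^{n-10}$ when $n\ge6$, and less than $1$ when $n\le5$.
\end{proof}

This completes the proof of (\ref{shahbound}). As an illustration, take $n=16$ and $m=3$. The sets are $\{1,2,5,7\}$, $\{2,3,6,8\}$ and $\{3,4,7,9\}$, and $\det H=a_1-4a_2+16a_3+64a_4$. For the digits $3,1,0,2$ we get
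\[
PQ^T-H=
\begin{bmatrix}4&1&1&0\\1&4&1&0\\1&1&4&0\\3&1&0&2\end{bmatrix}
-\begin{bmatrix}4&1&0&0\\0&4&1&0\\0&0&4&-1\\3&1&0&2\end{bmatrix}
=\begin{bmatrix}0&0&1&0\\1&0&0&0\\1&1&0&1\\0&0&0&0\end{bmatrix},
\]
and Lemma \ref{sets} produces a $16\times16$ binary matrix with determinant $127$.

\medskip
We close with two further applications, neither of which is needed above. The first uses larger sets. It implies Shitov's bound, though not the sharper one of \cite{denominators}.

\begin{corollary}
As $n\to\infty$, we have $\log d_n\ge\frac12n\log n-n\log\log n-O(n)$.
\end{corollary}
\begin{proof}
By Bertrand's postulate there is a prime $p$ with $\sqrt n\le p\le2\sqrt n$. Put $r=\lfloor\sqrt n/\log n\rfloor$, so that $2\le r\le p$ for large $n$. The $p^2\ge n$ lines
\[
\{(x,ux+v):x\in[r]\}\subseteq[r]\times\mathbb{F}_p\qquad(u,v\in\mathbb{F}_p)
\]
have $r$ points each, and any two share at most one. They lie in a set of $k=rp\le2n/\log n$ points. Apply Theorem \ref{main} to $m=n-k-r\ge n-3n/\log n$ of them. This gives
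\[
\log d_n\ge m\log r\ge\Bigl(n-\frac{3n}{\log n}\Bigr)\Bigl(\frac12\log n-\log\log n-O(1)\Bigr),
\]
and the claim follows on expanding the product.
\end{proof}

The second is Shah's intermediate estimate \cite[Theorem 3.3]{shah}, which is better than Corollary \ref{four} for small $n$. His construction amounts to Lemma \ref{sets} with sets of size at most one. Fix $k\ge2$, and let $F(j)=0$ for $j\le0$, $F(1)=1$, and $F(j)=F(j-1)+\dots+F(j-k)$ for $j\ge2$.

\begin{proposition}
If $n>k$, then $d_n>F(1)+\dots+F(n-k)$.
\end{proposition}
\begin{proof}
Let $t=n-k$. Put $A_1=B_1=\emptyset$, and for $2\le i\le t$ let $A_i=B_i$ consist of the element of $[k]$ congruent to $i$ modulo $k$. Let $H$ be the $t\times t$ matrix with first row $(-b_1,\dots,-b_t)$, where $b_j\in\{0,1\}$, and with the following rows for $i\ge2$: $H_{ii}=1$, $H_{ij}=-1$ if $j<i$ and $A_i\cap B_j=\emptyset$, and $H_{ij}=0$ otherwise. The hypothesis of Lemma \ref{sets} holds.

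Each row $i\ge2$ is orthogonal to $f=(F(1),\dots,F(t))^T$. For $i\le k+1$ this is the recurrence. For $i\ge k+2$ it follows by induction, because row $i$ minus row $i-k$ has inner product $F(i)-F(i-1)-\dots-F(i-k)=0$ with $f$. Since $F(1)=1$, replacing the first column of $H$ by $Hf$ preserves the determinant, and expansion along that column gives $|\det H|=\sum_jb_jF(j)$. Each $F(j)$ with $j\ge2$ is at most the sum of the earlier terms. By induction on $t$, these subset sums therefore take every integer value from $0$ to $F(1)+\dots+F(t)$.
\end{proof}

\section{Acknowledgements}
Fixing all rows but one and encoding the target in the remaining row is the approach of Paseman \cite{paseman} and Shah \cite{shah}. Passing through an integer matrix is also the approach of Shah and of Shitov \cite{shitov}. The identity in Lemma \ref{sets} is the Schur complement formula. Expansions with negative place values are classical, and base $-2$ is used for a related purpose in \cite[Lemma 5.1]{denominators}. Jain \cite{jain} lets all digits share one set of auxiliary vertices in his work on spanning trees, much as they share $A_{m+1}$ here. The set $\{0,1,4,6\}$ is the well-known perfect Golomb ruler with four marks. What this note adds is the use of sets with small pairwise intersections to produce all the large diagonal entries in one step.

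\end{document}
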